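\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{opq}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\D}{\mathrm d}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Subnormal adjoints of composition operators]
{Subnormal adjoints of composition operators on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition operators on the weighted Bergman spaces
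$A^2_\alpha$ of the disc, $\alpha>-1$, whose adjoints are subnormal. No
regularity of the symbol is assumed. The symbol is always linear fractional,
which for $\alpha=0$ removes the regularity hypothesis from a theorem of
Richman. If $\alpha$ is not an integer, then only affine symbols occur, and
conditional positive definiteness of the adjoint already implies its
subnormality. If $\alpha$ is an integer, then the admissible symbols are
described by explicit inequalities, and there exist conditionally positive
definite adjoints whose symbols are not linear fractional. The proof uses the
semispectral representation of conditionally positive definite operators to
extend the orbits of the symbol to entire functions of time. We also show that
the rigidity fails on the unit ball in every dimension greater than one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
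\subsection{Motivation}
Fix $\alpha>-1$ and put $\gamma=\alpha+2$, so that $\gamma>1$. The weighted
Bergman space $A^2_\alpha$ is the Hilbert space of holomorphic functions on the
unit disc $\dbb$ with reproducing kernel $(1-z\bar w)^{-\gamma}$. Every
holomorphic map $\varphi\colon\dbb\to\dbb$ induces a bounded operator
$C_\varphi f=f\circ\varphi$ on $A^2_\alpha$. Its adjoint sends the kernel
function at $w$ to the kernel function at $\varphi(w)$. We ask when
$C_\varphi^*$ is \emph{subnormal}, that is, when it is the restriction of a
normal operator to an invariant subspace. This is so for $\varphi(z)=az$,
$|a|\Le1$, because $C_\varphi$ is then normal.

The question originates in the work of Cowen and Kriete \cite{CK} on the Hardy
space. Under a regularity assumption on $\varphi$ at the boundary, they showed
that the remaining symbols are, up to a rotation of the disc, the maps
\begin{equation}\label{ck}
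\varphi(z)=\frac{(r+s)z+1-s}{r(1-s)z+1+sr}
\end{equation}
with $0<s<1$ and $0\Le r\Le1$. Richman \cite{Ri} treated the Bergman space
$A^2_0$. He proved, again under a regularity condition, that only the maps
\eqref{ck} occur, and that $r$ now ranges over $[-\frac17,1]$. This leaves the
following problem.

\begin{opq}\label{problem}
Can $C_\varphi^*$ be subnormal on the Bergman space without $\varphi$ being
linear fractional? More generally, which maps $\varphi$, with no regularity
assumed, make $C_\varphi^*$ subnormal on $A^2_\alpha$?
\end{opq}

Necessary conditions for the hyponormality of $C_\varphi^*$, such as the
univalence of a nonconstant $\varphi$, can be found in \cite{FS}, and weighted
shifts associated with composition operators are studied in \cite{CE}. As far as
we know, Problem~\ref{problem} has not been solved for any $\alpha$. We solve it
for all $\alpha>-1$.

As in \cite{CK,Ri}, we test subnormality on kernel functions. A real sequence
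$\{a_n\}_{n=0}^\infty$ is \emph{positive definite} (PD) if
$\sum_{i,j}a_{i+j}c_i\bar c_j\Ge0$ for all finite complex sequences $\{c_i\}$.
It is \emph{conditionally positive definite} (CPD) if this is required only when
$\sum_ic_i=0$. We use Lambert's criterion in the following form.

\begin{thm}[\cite{La}, {\cite[Theorem~1.1.1]{JJS}}]\label{lambert}
A bounded Hilbert space operator $T$ is subnormal if and only if
$\{\|T^nh\|^2\}_{n=0}^\infty$ is PD for every vector $h$.
\end{thm}

Jab{\l}o\'nski, Jung and Stochel \cite{JJS} call $T$ a \emph{CPD operator} if
all these sequences are CPD. They represent $T^{*n}T^n$ by a L\'evy--Khinchin
type formula with a unique semispectral measure. The growth of the orbits
controls the support of this measure, and subnormality amounts to additional
conditions at the point $1$. We follow the same division of labour. First we
extract all we can from conditional positive definiteness, and only then do we
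look at the point $1$.

\subsection{Intuition}
The substitution $u=1/(1-z)$ maps $\dbb$ onto the half-plane
$\varPi=\{u\colon\RE u>\frac12\}$ and turns the reproducing kernel into
\begin{equation}\label{kernel}
K(u,v)=u^\gamma\,\bar v^{\gamma}\,(u+\bar v-1)^{-\gamma},\qquad u,v\in\varPi,
\end{equation}
with principal powers. For $\lambda>1$ and $b\in\cbb$ with $\RE b\Le\frac12$,
let $\varphi_{\lambda,b}$ be the linear fractional self-map of $\dbb$ that
corresponds to
\[
u\longmapsto\lambda(u-b)+b .
\]
The map \eqref{ck} is $\varphi_{\lambda,b}$ with $\lambda=1/s$ and $b=r/(1+r)$.

\begin{exa}\label{affine}
Let $\varphi=\varphi_{\lambda,0}$, that is, $\varphi(z)=sz+1-s$ with
$s=1/\lambda$. The binomial series gives
\begin{equation}\label{affexp}
K(\lambda^nu,\lambda^nv)=\sum_{j=0}^\infty\lambda^{(\gamma-j)n}\,
\frac{(\gamma)_j}{j!}\,\frac{u^\gamma\bar v^\gamma}{(u+\bar v)^{\gamma+j}},
\qquad n\Ge0.
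\end{equation}
Each coefficient is a PD kernel, because
$\Gamma(g)(u+\bar v)^{-g}=\int_0^\infty\E^{-x(u+\bar v)}x^{g-1}\D x$ for $g>0$.
Hence $C_\varphi^*$ is subnormal for every $\alpha$ (see
Lemma~\ref{expansion}). \hfill$\diamondsuit$
\end{exa}

This example suggests several questions.
\begin{enumerate}
\item Is any other symbol, apart from rotations of this one and the maps $az$,
admissible for all $\alpha$?
\item Must the parameter $b$ be real, as it is in \cite{CK,Ri}?
\item Does conditional positive definiteness of $C_\varphi^*$ force $\varphi$ to
be linear fractional?
\item Does subnormality of $C_\varphi^*$ force $\varphi$ to be linear fractional
on the unit ball of $\cbb^d$, $d\Ge2$?
\end{enumerate}
The answers to (1), (2) and (4) are negative. The answer to (3) is affirmative
precisely when $\alpha$ is not an integer. The arithmetic of $\alpha$ enters for
a simple reason. The orbits of $\varphi_{\lambda,b}$ in $\varPi$ have the form
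$\sigma\lambda^n+b$, and $(\sigma\lambda^t+b)^\gamma$ extends to an entire
function of $t$ only if $b=0$ or $\gamma$ is an integer.

\subsection{Ideas and main results}
We say that $\varphi$ has a property \emph{up to a rotation} if
$z\mapsto\bar\omega\varphi(\omega z)$ has it for some $|\omega|=1$. The two maps
induce unitarily equivalent operators.

\begin{thm}\label{mainA}
Suppose that $C_\varphi^*$ is CPD on $A^2_\alpha$ and $\varphi$ is not of the
form $az$. Then, up to a rotation, there exist $\lambda>1$ and holomorphic
functions $\sigma,b$ on $\dbb$ such that
\[
\frac1{1-z}=\sigma(z)+b(z),\qquad\sigma\circ\varphi=\lambda\sigma,\qquad
b\circ\varphi=b .
\]
Moreover, if $\alpha$ is not an integer, then $b=0$.
\end{thm}

If $\alpha$ is not an integer, set $\mathcal B_\alpha=\{0\}$. If $\alpha$ is an
integer, let $\mathcal B_\alpha$ consist of all $b\in\cbb$ such that
$\RE b\Le\frac12$, $b^\gamma\in[0,\infty)$ and $S_j(\xi)\Ge0$ for all integers
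$j\Ge0$ and all $\xi\in\rbb\setminus\{0\}$. Here, with $\beta=1-2\RE b$,
\begin{equation}\label{Sj}
S_j(\xi)=\sum_{\substack{0\Le p,q\Le\gamma\\p+q\Le j}}
\binom\gamma p\binom\gamma q\frac{b^p\bar b^q\beta^{j-p-q}}{(j-p-q)!}\,
\Gamma\big(\tfrac{\gamma+j}2-p+\I\xi\big)\,
\Gamma\big(\tfrac{\gamma+j}2-q-\I\xi\big).
\end{equation}

\begin{thm}\label{mainB}
For $\alpha>-1$ and a holomorphic map $\varphi\colon\dbb\to\dbb$, the following
conditions are equivalent{\em:}
\begin{enumerate}
\item[(i)] $C_\varphi^*$ is subnormal on $A^2_\alpha$,
\item[(ii)] either $\varphi(z)=az$ with $|a|\Le1$ or, up to a rotation,
$\varphi=\varphi_{\lambda,b}$ with $\lambda>1$ and $b\in\mathcal B_\alpha$.
\end{enumerate}
Moreover, the following assertions hold{\em:}
\begin{enumerate}
\item[(a)] if $\alpha$ is not an integer, then {\em(i)} holds if and only if
$C_\varphi^*$ is CPD,
\item[(b)] if $\alpha$ is an integer, then $\mathcal B_\alpha$ contains
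$[0,\frac12]$ and every sufficiently small $b$ with $b^\gamma\in[0,\infty)$,
\item[(c)] $\mathcal B_0=[-\frac16,\frac12]$.
\end{enumerate}
\end{thm}

The interval in (c) is Richman's range of $r$; we include a short verification
of it. By (b), nonreal values of $b$ occur for every integer $\alpha\Ge1$. For
these $\alpha$ we describe $\mathcal B_\alpha$ by the inequalities $S_j\Ge0$ and
do not compute its endpoints in closed form.

Without regularity there is no expansion of $\varphi$ at the boundary to work
with, and the representing measure of $T=C_\varphi^*$ could a priori be
continuous. We proceed as follows. The formula of \cite{JJS} for $T^{*n}T^n$
makes sense for complex $n$. From it we obtain a holomorphic function $U$,
defined on a logarithmic region, that interpolates an orbit $\{u_n\}$ in
$\varPi$. Next we send one of the two kernel functions to infinity along the
orbit. This annihilates the part of the measure near $0$, and shows that
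$U^\gamma$ and $U^{\gamma+1}$ extend to entire functions. Then $U$ is entire,
and growth estimates identify it.

Section~\ref{S2} collects the tools. Theorem~\ref{mainA} is proved in
Section~\ref{S3}. Section~\ref{S4} contains the proof of Theorem~\ref{mainB} and
the examples that answer questions (3) and (4).

\subsection{Notation and terminology}
From now on $T=C_\varphi^*$, except in Theorem~\ref{jjs}. We transfer everything
to $\varPi$. Thus $\varPhi$ is the self-map of $\varPi$ corresponding to
$\varphi$, $\varPhi_n$ is its $n$th iterate, and $u_n=\varPhi_n(u)$,
$v_n=\varPhi_n(v)$. The kernel function at $v\in\varPi$ is $K_v$, so that
\[
\is{T^nK_v}{T^nK_u}=K(u_n,v_n).
\]
We write $r(T)$ for the spectral radius, $\triangle$ for the forward difference
in $n$, and $(x)_j$ for the rising factorial. For kernels, $X\succeq Y$ means
that $X-Y$ is PD. Products of PD kernels are PD by Schur's theorem. A
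\emph{semispectral measure} is a weakly countably additive measure whose values
are positive operators. The letter $C$ denotes constants that may change from
line to line.

\section{Orbits of kernel functions}\label{S2}
\subsection{Basic facts}
For $x\Ge0$ and $\RE t>0$, put
\begin{equation}\label{Q}
Q_t(x)=\frac{x^t-1-t(x-1)}{(x-1)^2}
=t(t-1)\int_0^1(1-\theta)(1-\theta+\theta x)^{t-2}\,\D\theta .
\end{equation}
For $x>0$ this is an entire function of $t$. For a positive integer $n$, the
function $Q_n$ is nonnegative and nondecreasing.

\begin{thm}[{\cite[Theorems~3.2.5 and 3.3.1]{JJS}}]\label{jjs}
If $T$ is a CPD operator, then there is a unique compactly supported
semispectral measure $M$ on $[0,\infty)$ such that
\begin{equation}\label{mom}
\triangle^2(T^{*n}T^n)=\int x^n\,M(\D x),\qquad n\Ge0.
\end{equation}
Moreover, $M$ is supported in $[0,r(T)^2]$, and $T^{*n}T^n=H(n)$ for $n\Ge1$,
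where
\begin{equation}\label{LK}
H(t)=I+t(T^*T-I)+\int Q_t(x)\,M(\D x),\qquad\RE t>0.
\end{equation}
\end{thm}

If $T$ is subnormal, then the spectral theorem gives a compactly supported
semispectral measure $G$ on $[0,\infty)$ with $T^{*n}T^n=\int x^nG(\D x)$ for
$n\Ge0$.

\begin{lem}\label{cov}
Let $T$ be CPD, let $h$ be a vector, and put
$\mu_k=\is{M(\cdot)T^kh}{h}$. Then
\begin{enumerate}
\item[(i)] $|\int g\,\D\mu_k|^2\Le\mu_0([0,\infty))\int|g(x)|^2x^k\,\mu_0(\D x)$
for every bounded Borel function $g$ and every $k\Ge0$,
\item[(ii)] the Ces\`aro means of $\{\mu_k(\{1\})\}_{k=0}^\infty$ converge to a
nonnegative number.
\end{enumerate}
If $T$ is subnormal, then the same holds with $G$ in place of $M$.
\end{lem}

\begin{proof}
The measures $T^{*k}M(\D x)T^k$ and $x^kM(\D x)$ have the same moments, so they
coincide. Now (i) is the Cauchy--Schwarz inequality in a Naimark dilation of
$M$. For $X=M(\{1\})$ we have $T^*XT=X$. Hence $WX^{1/2}=X^{1/2}T$ defines an
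isometry $W$ on the closure of the range of $X^{1/2}$, and
$\mu_k(\{1\})=\is{W^kX^{1/2}h}{X^{1/2}h}$. The mean ergodic theorem gives (ii).
The argument for $G$ is identical.
\end{proof}

\begin{lem}\label{expansion}
Let $\{x_j\}$ be a bounded sequence of distinct positive numbers and let
$\kappa_j$ be kernels on $\varPi$. Consider the identity
\begin{equation}\label{atomic}
K(u_n,v_n)=\sum_jx_j^n\kappa_j(u,v),
\end{equation}
where the series is required to converge absolutely.
\begin{enumerate}
\item[(i)] If \eqref{atomic} holds for all $n\Ge0$ and all $\kappa_j$ are PD,
then $T$ is subnormal. If it holds in this way up to an additive Hermitian
kernel independent of $n$, then $T$ is CPD.
\item[(ii)] If $T$ is subnormal and, for each $u,v$, \eqref{atomic} holds for
all large $n$, then $\kappa_j(u,v)=\is{G(\{x_j\})K_v}{K_u}$. In particular,
every $\kappa_j$ is PD.
\end{enumerate}
\end{lem}

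\begin{proof}
In (i), the sequence $\{\|T^nh\|^2\}$ is PD (respectively, PD plus a constant)
for $h$ in the linear span of the kernel functions. Being PD or CPD passes to
limits, so it remains to use Theorem~\ref{lambert}. Assertion (ii) holds because
a compactly supported complex measure on $[0,\infty)$ is determined on
$(0,\infty)$ by its moments of large order.
\end{proof}

\subsection{Iteration}\label{iter}
We use the following standard facts (see \cite{CM}, and \cite{Hu} for the
weighted spaces). First,
\begin{equation}\label{norm}
(1-|\varphi(0)|^2)^{-\gamma/2}\Le\|C_\varphi\|\Le
\Big(\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\Big)^{\gamma/2}.
\end{equation}
If $\varphi$ has no fixed point in $\dbb$, then its iterates converge to a
boundary point, which we always rotate to $1$. Then $u_n\to\infty$, and there is
$\lambda\Ge1$ such that $\varPhi(u)/u\to\lambda$ as $u\to\infty$
nontangentially and
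\begin{equation}\label{julia}
\RE\varPhi(u)-\tfrac12\Ge\lambda\big(\RE u-\tfrac12\big),\qquad u\in\varPi.
\end{equation}
Furthermore, $r(T)^2=\lambda^\gamma$. The map is \emph{parabolic} if $\lambda=1$
and \emph{hyperbolic} if $\lambda>1$.

In the parabolic case $u_{n+1}/u_n\to1$. Indeed, the Schwarz--Pick lemma gives
$|u_{n+1}-u_n|\Le C\RE u_n$. This takes care of those $n$ for which
$\RE u_n/|u_n|$ is small, and the nontangential limit takes care of the others.

\section{Conditionally positive definite adjoints}\label{S3}
\subsection{Spectral radius one}
We begin with the maps that are not hyperbolic.

\begin{pro}\label{fixed}
If $T$ is CPD and $\varphi$ has a fixed point in $\dbb$, then $\varphi(z)=az$.
\end{pro}

\begin{proof}
The iterates of $0$ stay in a compact subset of $\dbb$, so $T$ is power bounded
by \eqref{norm}. By \eqref{mom}, each sequence $\{\|T^nh\|^2\}$ is convex. Being
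bounded, it is nonincreasing. Thus $T$ is a CPD contraction, and so it is
subnormal (see \cite[Theorem~4.1]{St} or \cite[Theorem~3.4.4]{JJS}). By
\eqref{norm}, $\varphi(0)=0$. Then the function $z$ is an eigenvector of $T$.
Since $T$ is hyponormal, $z$ is also an eigenvector of $T^*=C_\varphi$, which
means that $\varphi(z)=az$.
\end{proof}

\begin{pro}\label{parabolic}
If $\varphi$ is parabolic, then $T$ is not CPD.
\end{pro}

\begin{proof}
Suppose that $T$ is CPD. Then $M$ is supported in $[0,1]$. Fix $u\in\varPi$ and
let $\mu_k$ be as in Lemma~\ref{cov} with $h=K_u$. We have
\begin{equation}\label{par1}
\triangle^2K(u_n,u_{n+k})=\int x^n\mu_k(\D x),\qquad
K(u_n,u_{n+k})=u_n^\gamma\Big(1+\frac{u_n-1}{\bar u_{n+k}}\Big)^{-\gamma}.
\end{equation}
Let $k\to\infty$ in the Ces\`aro sense. By Lemma~\ref{cov}, the integral over
$[0,1)$ tends to $0$, and we obtain $\triangle^2(u_n^\gamma)=c_0$, where
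$c_0\Ge0$ does not depend on $n$. As $c_0$ is holomorphic in $u$, it does not
depend on $u$ either. Thus $u_n^\gamma=q(n)$ for a polynomial $q$ of degree $1$
or $2$. In particular, $|u_n|\asymp n^\delta$ with $\delta=\deg q/\gamma\in(0,2)$.

By Lemma~\ref{cov}(i), for fixed $n$,
\[
\triangle^4K(u_n,u_{n+k})=\int x^n(x-1)^2\mu_k(\D x)=O(k^{-2}).
\]
On the other hand, \eqref{par1} gives
\[
K(u_n,u_{n+k})=q(n)-\gamma\,\frac{q(n)(u_n-1)}{\bar u_{n+k}}+O(k^{-2\delta}).
\]
Apply $\triangle^4$, multiply by $\bar u_k$ and let $k\to\infty$. Since
$u_{n+k}/u_k\to1$, we get $\triangle^4(q(n)u_n)=0$. Therefore $u_n$ is a
rational function of $n$, and so $\delta=1$. As $\gamma>1$, this forces
$\gamma=\deg q=2$. A rational function whose square is $q$ is a polynomial of
degree one. Hence $u_n=u+na$ with $2a^2=c_0>0$ and $\RE a\Ge0$, that is,
$\varPhi$ is the translation by a constant $a>0$.

It remains to exclude this map for $\gamma=2$. With $X=u+\bar v-1+2na$ and
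$Y=1-(u-\bar v)^2$,
\[
K(u_n,v_n)=\frac{(X^2+2X+Y)^2}{16X^2}
=(\text{a quadratic in }n)+\frac Y{4X}+\frac{Y^2}{16X^2}.
\]
The kernels $-n^4\triangle^3K(u_n,v_n)=n^4\int x^n(1-x)\is{M(\D x)K_v}{K_u}$ are
PD and converge to $3Y/(4a)$. But for real $u,v$ the kernel $Y$ is unbounded and
equals $1$ on the diagonal, so it is not PD.
\end{proof}

\subsection{The leading term}
In the rest of Section~\ref{S3}, $T$ is CPD and $\varphi$ is hyperbolic. We put
\[
s=1/\lambda,\qquad\varLambda=\lambda^\gamma,\qquad
P=(\varLambda-1)^{-2}M(\{\varLambda\}).
\]
By Theorem~\ref{jjs}, there are selfadjoint operators $X_0,X_1$ such that
\begin{equation}\label{top}
T^{*n}T^n=\varLambda^nP+X_0+nX_1+\int_{[0,\varLambda)}Q_n\,\D M,\qquad n\Ge1.
\end{equation}
The function $\sigma$ below is a version of Valiron's linearizing map \cite{Va}.

\begin{lem}\label{koenigs}
The maps $s^n\varPhi_n$ converge locally uniformly to a nonconstant function
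$\sigma$ such that $\sigma\circ\varPhi=\lambda\sigma$ and
$\RE\sigma(u)\Ge\RE u-\frac12$. Moreover,
\[
P(u,v):=\is{PK_v}{K_u}=\sigma(u)^\gamma\,\overline{\sigma(v)}^{\,\gamma}
\big(\sigma(u)+\overline{\sigma(v)}\big)^{-\gamma}.
\]
\end{lem}

\begin{proof}
We have $0\Le Q_n\Le Q_n(\varLambda)=O(\varLambda^n)$ on $[0,\varLambda]$. So
\eqref{top} gives $\|T^n\|^2=O(\varLambda^n)$ and, by dominated convergence,
$\varLambda^{-n}K(u_n,v_n)\to P(u,v)$. Since
$K(u_n,u_n)\Ge(|u_n|/2)^\gamma$, the family $\{s^n\varPhi_n\}$ is locally
bounded. By \eqref{julia}, the sequence $s^n(\RE u_n-\frac12)$ is nondecreasing.
Hence all subsequential limits $\sigma$ have the same real part, which is at
least $\RE u-\frac12$. In particular, they are nonconstant. Each of them
satisfies the displayed formula, so $\RE(1/\sigma)$ is also the same for all of
them. If $\sigma$ and $\sigma+\I c$ are two such limits, then
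$1/\sigma-1/(\sigma+\I c)$ is constant, whence $c=0$. This proves convergence,
and the functional equation follows.
\end{proof}

\begin{lem}\label{gap}
For every $u\in\varPi$, the sequence $u_n-\lambda^n\sigma(u)$ is $O(n)$ and has
bounded real part.
\end{lem}

\begin{proof}
Put $f(u)=\sigma(u)-u+\frac12$. Then $\RE f\Ge0$ and
$f(u_n)=\lambda^n\sigma(u)-u_n+\frac12=o(\lambda^n)$. By the
Julia--Carath\'eodory theorem, $f(u)/u\to0$ nontangentially. Thus $\IM\sigma$
changes sign on large circular arcs, and $\sigma(u^0)=x_0>0$ for some
$u^0\in\varPi$. By Hurwitz's theorem, for large $n$ there are points
$u^{(n)}\to u^0$ such that $\varPhi_n(u^{(n)})=y_n$, where $y_n=\lambda^nx_0$.

The integral in \eqref{top} is a positive operator. Testing \eqref{top} on the
kernel function at $u^{(n)}$, we get
\[
\Big(\frac{y_n^2}{2y_n-1}\Big)^\gamma\Ge
\Big(\frac{|\sigma(y_n)|^2}{2\RE\sigma(y_n)}\Big)^\gamma-Cn .
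\]
So $(\RE\sigma(y_n))^\gamma\Le(y_n+1)^\gamma+Cn$ for large $n$. Since
$\gamma>1$, the sequence $\RE f(y_n)$ is bounded.

By the Schwarz--Pick lemma, the hyperbolic distances in $\varPi$ from $u_n$ to
$y_n$ and from $u_n$ to $u_{n+1}$ are bounded. On a hyperbolic disc of fixed
radius, the oscillation of $f$ is at most a constant times the value of $\RE f$
at the centre. Hence $\RE f(u_n)$ and $f(u_{n+1})-f(u_n)$ are bounded, which
completes the proof.
\end{proof}

\subsection{Interpolation of orbits}
The function $Q_t$ grows polynomially on vertical lines. For this reason we
replace half-planes by the regions
\[
\varOmega_m=\{t\in\cbb\colon\RE t>m(1+\log(1+|\IM t|))\},\qquad m\Ge2 .
\]
They are connected, symmetric about the real axis, and satisfy
$\varOmega_m+1\subseteq\varOmega_m$. The next two lemmas are variants of the
theorems of Carlson and of Phragm\'en and Lindel\"of.

\begin{lem}\label{carlson}
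A bounded holomorphic function $g$ on $\varOmega_m$ that vanishes at all large
integers is identically zero.
\end{lem}

\begin{proof}
If $c>0$ is large, then $w\mapsto w+\sqrt w+c$ maps $\{\RE w>0\}$ into
$\varOmega_m$. The composition of $g$ with this map is bounded and vanishes at
positive points $w_n\sim n$. These points violate the Blaschke condition.
\end{proof}

For $0<\rho<1$ and an integer $N\Ge0$, let $\mathcal E(\rho,N)$ be the space of
entire functions $E$ such that
\[
|E(t)|\Le C(1+|t|)^N\max\{\rho^{\RE t},\varLambda^{\RE t}\},\qquad t\in\cbb,
\]
for some $C$ depending on $E$.

\begin{lem}\label{PL}
Let $E_k\in\mathcal E(\rho,N)$. Suppose that $|E_k(t)|\Le C\varLambda^{\RE t}$
on $\overline{\varOmega_m}$ with $C$ independent of $k$, and that $E_k\to E$
pointwise on $\varOmega_m$. Then $E$ extends to a member of
$\mathcal E(\rho,N')$ for some $N'$.
\end{lem}

\begin{proof}
Let $Z=\cbb\setminus\varOmega_m$. There is an integer $N_1$ such that
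$(\varLambda/\rho)^{\RE t}\Le C(1+|t|)^{N_1}$ on $Z$. Since
$m+1\in\varOmega_m$, each function
\[
E_k(t)\,\rho^{-t}(t-m-1)^{-N-N_1}
\]
is holomorphic near $Z$ and bounded on $Z$. On $\partial Z$ the bound is
independent of $k$. By the maximum principle for bounded holomorphic functions,
the same bound holds throughout $Z$. Thus the $E_k$ satisfy the estimate defining
$\mathcal E(\rho,N+N_1)$ with a common constant, and Vitali's theorem applies.
\end{proof}

Let $g$ be holomorphic on some $\varOmega_m$. We write $g\rightrightarrows c$ if
$\sup_{\varOmega_{m'}}|g-c|\to0$ as $m'\to\infty$. A sequence is
\emph{interpolable} if it agrees at all large integers with such a function.
Interpolable sequences form an algebra that contains $\{s^n\}$. This algebra is
stable under the map $\{a_n\}\mapsto\{\sum_{j\Ge0}s^ja_{n+j}\}$ and under
composition with functions holomorphic near the limit of the sequence.

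\begin{lem}\label{interp}
For all $u,v\in\varPi$, we have
$\varLambda^{-t}\is{H(t)K_v}{K_u}\rightrightarrows P(u,v)$, and the sequence
$\{s^nu_n\}$ is interpolable.
\end{lem}

\begin{proof}
Fix $x_1\in(1,\varLambda)$ and let $\RE t\Ge2$. By \eqref{Q},
$|Q_t|\Le(1+|t|)^2x_1^{\RE t}$ on $[0,x_1]$, and
$Q_t(x)=x^t(x-1)^{-2}+O(1+|t|)$ on $(x_1,\varLambda]$. Also,
$(1+|t|)^2(x_1/\varLambda)^{\RE t}$ tends to $0$ uniformly on $\varOmega_m$ as
$m\to\infty$. The first assertion now follows from \eqref{LK} by dominated
convergence.

Let $z_n=1-1/u_n$ and $w_n=1-1/v_n$ be the orbits in $\dbb$. By
Lemma~\ref{koenigs}, $\lambda^n(1-z_n\bar w_n)$ has a nonzero limit. For large
$n$ it is therefore equal to $(\varLambda^{-n}K(u_n,v_n))^{-1/\gamma}$, for a
fixed branch of the power near $P(u,v)$. So it is interpolable. In particular,
so are
\[
a_n=\lambda^n(1-z_n\bar z_n),\qquad a_n'=\lambda^n(1-z_{n+1}\bar z_n).
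\]
Since $\log(1-x)/x$ is holomorphic near $0$, the sequence
\[
l_n=\lambda^n\log\frac{z_{n+1}}{z_n}
=\lambda^n\big(\log(1-s^na_n')-\log(1-s^na_n)\big)
\]
is interpolable. As $z_n\to1$, we have
$\lambda^n\log z_n=-\sum_{j\Ge0}s^jl_{n+j}$, and this sequence is interpolable
too. Because $(1-\E^x)/x$ is entire, so is $\lambda^n(1-z_n)=\lambda^n/u_n$. Its
limit $1/\sigma(u)$ is nonzero, and we may pass to reciprocals.
\end{proof}

\subsection{Rigidity}
The following proposition is the main step of the paper.

\begin{pro}\label{entire}
For every $u\in\varPi$ there is a polynomial $p$ of degree at most one such that
$u_n=\lambda^n\sigma(u)+p(n)$ for all large $n$. Moreover, if the function
$\lambda^t\sigma(u)+p(t)$ has a simple zero in $\cbb$, then $\gamma$ is an
integer.
\end{pro}

\begin{proof}
By Lemma~\ref{interp}, there are $m$ and a function $U$, holomorphic near
$\overline{\varOmega_m}$, such that $U(n)=u_n$ for large $n$ and
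$s^tU(t)\rightrightarrows\sigma(u)$. Increasing $m$, we may assume that on
$\overline{\varOmega_m}$ the values of $s^tU(t)$ lie in a compact subset of the
open right half-plane. Put
\[
A(t)=\varLambda^t(s^tU(t))^\gamma,\qquad U^*(t)=\overline{U(\bar t)},\qquad
F_k(t)=\is{H(t)T^kK_u}{K_u}.
\]

{\sc Step 1.} \emph{A formula for $F_k$.} The quotient $(U(t)-1)/U^*(t+k)$ is
$O(s^k)$ uniformly on $\overline{\varOmega_m}$. We claim that for all large $k$,
\begin{equation}\label{Fk}
F_k(t)=A(t)\Big(1+\frac{U(t)-1}{U^*(t+k)}\Big)^{-\gamma},\qquad
t\in\overline{\varOmega_m}.
\end{equation}
At large integers $t=n$, both sides equal $K(u_n,u_{n+k})$. After multiplication
by $\varLambda^{-t}$, both are bounded on some $\varOmega_{m'}$, by
Lemma~\ref{interp}. So \eqref{Fk} follows from Lemma~\ref{carlson} and the
identity theorem. Consequently,
\begin{equation}\label{Fk2}
|F_k(t)-A(t)|\Le Cs^k\varLambda^{\RE t},\qquad
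\lim_{k\to\infty}\lambda^k\big(F_k(t)-A(t)\big)
=-\frac{\gamma s^tA(t)(U(t)-1)}{\overline{\sigma(u)}}
\end{equation}
for $t\in\overline{\varOmega_m}$.

{\sc Step 2.} \emph{The functions $A$ and $AU$ extend to entire functions.} Fix
$\rho\in(0,1)$, let $\mu_k$ be as in Lemma~\ref{cov} with $h=K_u$, and define
\[
E_k(t)=F_k(t)-\int_{[0,\rho)}\frac{x^t}{(x-1)^2}\,\mu_k(\D x).
\]
By \eqref{LK}, $E_k$ is the sum of $\int_{[\rho,\varLambda]}Q_t\,\D\mu_k$ and a
polynomial of degree at most one. Hence $E_k\in\mathcal E(\rho,2)$ by \eqref{Q}.
Lemma~\ref{cov}(i) gives
\begin{equation}\label{small}
|E_k(t)-F_k(t)|\Le C\rho^{k/2},\qquad\RE t>0,
\end{equation}
with $C$ independent of $k$. By \eqref{Fk2}, \eqref{small} and Lemma~\ref{PL},
the function $A$ extends to an entire function, which for every $\rho\in(0,1)$
belongs to some $\mathcal E(\rho,N)$.

Now take $\rho=s^3$, so that $\lambda^k\rho^{k/2}\to0$. By \eqref{Fk2} and
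\eqref{small}, Lemma~\ref{PL} applies to the functions $\lambda^k(E_k-A)$. Their
limit is the second expression in \eqref{Fk2}. Therefore $AU$ extends to an
entire function as well.

{\sc Step 3.} \emph{The function $U$ is entire.} By Step~2, $U=(AU)/A$ is
meromorphic in $\cbb$. The identity $A'/A=\gamma U'/U$ holds on $\varOmega_m$,
hence everywhere. Comparing residues, we obtain
\begin{equation}\label{ord}
\operatorname{ord}_tA=\gamma\operatorname{ord}_tU,\qquad t\in\cbb.
\end{equation}
Thus $U$ has no poles. The same identity shows that $|A|=|U|^\gamma$ on $\cbb$.

{\sc Step 4.} \emph{Identification of $U$.} For every $\rho\in(0,1)$ there are
$C$ and $N$ such that
\[
|U(t)|\Le C(1+|t|)^N\max\{\rho^{\RE t/\gamma},\lambda^{\RE t}\},\qquad t\in\cbb.
\]
Apply the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{Ho} in the
variable $\log x$, and let $\rho\to1$. It shows that
$U(t)-\lambda^t\sigma(u)=\mathcal D(x^t)$ for a distribution $\mathcal D$
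supported in $[1,\lambda]$. By Lemma~\ref{gap}, $\mathcal D(x^n)=O(n)$. Hence
the Cauchy transform
\[
\mathcal D\big((\zeta-x)^{-1}\big)=\sum_{n\Ge0}\mathcal D(x^n)\,\zeta^{-n-1}
\]
extends holomorphically to $\{|\zeta|>1\}$. Its jump across the real axis is a
nonzero multiple of $\mathcal D$, so $\mathcal D$ is supported at the point $1$.
This means that $p(t)=\mathcal D(x^t)$ is a polynomial, and $\deg p\Le1$ because
$p(n)=O(n)$. The last assertion follows from \eqref{ord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Propositions~\ref{fixed} and \ref{parabolic}, $\varphi$ is hyperbolic. Let
\[
\varPsi=\varPhi_3-(\lambda+2)\varPhi_2+(2\lambda+1)\varPhi_1-\lambda\varPhi_0 .
\]
By Proposition~\ref{entire}, for each $u$ we have $\varPsi(u_n)=0$ for all large
$n$. So for some $n$ the function $\varPsi\circ\varPhi_n$ has uncountably many
zeros. As $\varPhi_n$ is nonconstant, $\varPsi=0$. Solving this recurrence, we
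get
\[
u_n=\lambda^n\sigma(u)+b(u)+n\eta(u),\qquad n\Ge0,
\]
where $b(u)=u-\sigma(u)$ and $\eta=b\circ\varPhi-b$ are holomorphic. By
Lemma~\ref{gap}, $\RE\eta=0$, so $\eta$ is a constant.

We show that $\eta=0$. Put $y=\lambda^{\gamma-1}>1$. Expanding
$K(u_n,u_n)=(|u_n|^2/(2\RE u_n-1))^\gamma$, we find that
\begin{equation}\label{drift}
K(u_n,u_n)-\varLambda^nP(u,u)
=2\gamma P(u,u)\RE\big(\eta/\sigma(u)\big)\,ny^n+O(y^n).
\end{equation}
By \eqref{top}, the left-hand side equals
$\int_{[0,\varLambda)}Q_n\,\D\mu+O(n)$, where $\mu=\is{M(\cdot)K_u}{K_u}\Ge0$.
The bound $O(ny^n)$ forces $\mu((y,\varLambda))=0$. But then the left-hand side
of \eqref{drift} is $O(Q_n(y))=O(y^n)$. Hence $\RE(\eta/\sigma)$ vanishes
identically, and $\eta=0$ because $\sigma$ is nonconstant.

Thus $b\circ\varPhi=b$, and the polynomial in Proposition~\ref{entire} is the
constant $b(u)$. If $b(u)\neq0$ for some $u$, then $\lambda^t\sigma(u)+b(u)$ has
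simple zeros, and so $\gamma$ is an integer.
\end{proof}

\section{Subnormality and related matters}\label{S4}
\subsection{The classification}
We now add the information carried by the point $1$.

\begin{proof}[Proof of Theorem~\ref{mainB}, except for {\em(b)} and {\em(c)}]
Subnormal operators are CPD. If $\alpha$ is not an integer, then the equivalence
and assertion (a) follow from Theorem~\ref{mainA} and Example~\ref{affine}.
Assume that $\gamma$ is an integer.

Let $T$ be subnormal and $\varphi(z)\not\equiv az$. By Theorem~\ref{mainA},
$u_n=\lambda^n\sigma(u)+b(u)$. Abbreviate
\begin{equation}\label{abbr}
\begin{gathered}
\sigma=\sigma(u),\quad\tau=\sigma(v),\quad b=b(u),\quad\bar b=\overline{b(v)},\\
\varSigma=\sigma+\bar\tau,\quad\beta=1-b-\bar b .
\end{gathered}
\end{equation}
Then $K(u_n,v_n)=(\lambda^n\sigma+b)^\gamma(\lambda^n\bar\tau+\bar b)^\gamma
(\lambda^n\varSigma-\beta)^{-\gamma}$. Whenever $|\beta|<\lambda^n|\varSigma|$,
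this has the expansion \eqref{atomic} with $x_j=\lambda^{\gamma-j}$, $j\Ge0$,
and
\begin{equation}\label{kappa}
\kappa_j(u,v)=\sum_{p+q+i=j}\binom\gamma p\binom\gamma q\frac{(\gamma)_i}{i!}\,
b^p\bar b^q\beta^i\,
\frac{\sigma^{\gamma-p}\bar\tau^{\gamma-q}}{\varSigma^{\gamma+i}}.
\end{equation}
By Lemma~\ref{expansion}(ii), every $\kappa_j$ is PD and
$\kappa_\gamma(u,u_k)=\is{G(\{1\})T^kK_u}{K_u}$. For $v=u_k$ we have
$\tau=\lambda^k\sigma$, while $b$, $\bar b$ and $\beta$ do not depend on $k$. So
the terms of \eqref{kappa} with $q+i>0$ tend to $0$, and
$\kappa_\gamma(u,u_k)\to b(u)^\gamma$. By Lemma~\ref{cov}(ii),
$b(u)^\gamma\Ge0$ for every $u$. Hence the holomorphic function $b$ is constant,
$\varphi=\varphi_{\lambda,b}$, and $b^\gamma\in[0,\infty)$.

Now let $\varphi=\varphi_{\lambda,b}$ with $\RE b\Le\frac12$ and
$b^\gamma\in[0,\infty)$. Then $\sigma=u-b$ ranges over the half-plane
$\RE\sigma>\beta/2\Ge0$, so the expansion is valid for all $n\Ge0$. By
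Lemma~\ref{expansion}, $T$ is subnormal if and only if all $\kappa_j$ are PD. It
remains to show that $\kappa_j$ is PD if and only if $S_j\Ge0$.

Mellin inversion of the beta integral gives, for $g,g'>0$ and $\sigma,\tau$ in
the right half-plane,
\begin{equation}\label{mellin}
\frac{\sigma^g\bar\tau^{g'}}{\varSigma^{g+g'}}=\frac1{2\pi\Gamma(g+g')}
\int_\rbb\Gamma(g+\I\xi)\Gamma(g'-\I\xi)\,\sigma^{-\I\xi}\bar\tau^{\I\xi}\,\D\xi .
\end{equation}
Apply this to the terms of \eqref{kappa}, with $g=\frac{\gamma+j}2-p$ and
$g'=\frac{\gamma+j}2-q$. These numbers are positive unless $j=\gamma$ and
$(p,q)$ is $(\gamma,0)$ or $(0,\gamma)$. Since $b^\gamma$ is real, the two
exceptional terms add up to
\[
b^\gamma\,\frac{\sigma^\gamma+\bar\tau^\gamma}{\varSigma^\gamma}
=b^\gamma-b^\gamma\sum_{0<p<\gamma}\binom\gamma p
\frac{\sigma^p\bar\tau^{\gamma-p}}{\varSigma^\gamma}.
\]
For $\xi\neq0$, Vandermonde's identity
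$\sum_{p=0}^\gamma\binom\gamma p(\I\xi)_p(-\I\xi)_{\gamma-p}=0$ yields
\begin{equation}\label{vander}
\Gamma(\I\xi)\Gamma(\gamma-\I\xi)+\Gamma(\gamma+\I\xi)\Gamma(-\I\xi)
=-\sum_{0<p<\gamma}\binom\gamma p\Gamma(p+\I\xi)\Gamma(\gamma-p-\I\xi).
\end{equation}
Therefore $S_\gamma$ extends continuously to $\xi=0$, and for every $j\Ge0$,
\[
\kappa_j=\sigma^{\frac{\gamma-j}2}\,\bar\tau^{\frac{\gamma-j}2}
\Big(\delta_{j\gamma}b^\gamma+\frac1{2\pi\Gamma(\gamma)}
\int_\rbb S_j(\xi)\,\sigma^{-\I\xi}\,\overline{\tau^{-\I\xi}}\,\D\xi\Big).
\]
If $S_j\Ge0$, then $\kappa_j$ is PD. Conversely, let $\kappa_j$ be PD. For real
$\sigma,\tau>\beta/2$, the expression in parentheses is a function of
$\log\sigma-\log\tau$. This function is PD on $\rbb$, because every finite set
can be translated into a given half-line. By Bochner's theorem, $S_j\Ge0$.
\end{proof}

\subsection{Admissible parameters}
Let $\gamma$ be an integer and keep the notation \eqref{abbr}. Define the kernels
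\begin{gather*}
V=\frac{\sigma\bar\tau}{\varSigma^2},\qquad
Y=\frac{\sigma\bar\tau}\varSigma,\qquad L=\frac\beta\varSigma,\\
R=\frac{\bar b\sigma+b\bar\tau}\varSigma+\beta V,\qquad
J=\frac1\varSigma\Big(\frac{\beta\sigma}\varSigma+b\Big)
\Big(\frac{\beta\bar\tau}\varSigma+\bar b\Big).
\end{gather*}
If $|L|<1$, then division of polynomials in $\lambda^n$ gives
\begin{equation}\label{division}
K(u_n,v_n)=(\lambda^nY+R+Z_n)^\gamma,\qquad
Z_n=\sum_{i\Ge1}\lambda^{-in}L^{i-1}J .
\end{equation}
Comparing the integrands in \eqref{mellin}, we also see that
\begin{equation}\label{hardy}
V^{g+1}\succeq\frac g{4g+2}\,V^g\succeq0,\qquad g>0,
\end{equation}
where $V^g=\sigma^g\bar\tau^g\varSigma^{-2g}$. Note that
$V^i/\varSigma=\sigma^{-1/2}\bar\tau^{-1/2}V^{i+1/2}$.

\begin{proof}[Proof of Theorem~\ref{mainB}{\em(b)} and {\em(c)}]
For a real constant $b$ we have $R=b+\beta V$ and
$J=(\beta^2V+b\beta+b^2)/\varSigma$. If $b\in[0,\frac12]$, then $Y,R,L,J$ are PD.
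So all $\kappa_j$ are PD by \eqref{division}, and $b\in\mathcal B_\alpha$.

Next let $b$ be small and $b^\gamma\Ge0$. Divide \eqref{Sj} by its positive term
with $p=q=0$, and put $w=\frac{\gamma+j}2+\I\xi$. The term with index $(p,q)$
becomes
\[
\binom\gamma p\binom\gamma q\frac{b^p\bar b^q}{\beta^{p+q}}\cdot
\frac{j(j-1)\cdots(j-p-q+1)}{(w-1)\cdots(w-p)\,(\bar w-1)\cdots(\bar w-q)}.
\]
If $j\neq\gamma$, then every factor in the last denominator has modulus at least
$|j-\gamma|/2\Ge j/(2\gamma+2)$. If $j=\gamma$, then every such factor has
modulus at least $1$, except in the two terms covered by \eqref{vander}. The
right-hand side of \eqref{vander} is $O(|\Gamma(\gamma+\I\xi)|^2)$. So the
quotient is $1+O(|b|)$ uniformly in $j$ and $\xi$. This proves (b).

Let $\gamma=2$. Every $b\in\mathcal B_0$ is real, and
\[
S_1(\xi)=|\Gamma(\tfrac12+\I\xi)|^2\big(\beta(\tfrac14+\xi^2)+2b\big).
\]
So $b\Ge-\beta/8$, that is, $b\Ge-\frac16$. Conversely, let
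$-\frac16\Le b<0$. Put $\theta=-b/\beta$ and $\theta'=\theta(1-\theta)$. Both
numbers lie in $(0,\frac18]$, and $R=\beta(V-\theta)$,
$J=\beta^2(V-\theta')/\varSigma$. Since $\lambda^nZ_n=J+LZ_n$, formula
\eqref{division} reads
\[
K(u_n,v_n)=\lambda^{2n}Y^2+2\lambda^nYR+(R^2+2YJ)+2(R+YL)Z_n+Z_n^2 .
\]
By \eqref{hardy}, $V/\varSigma\succeq\frac18/\varSigma$, $V^2\succeq\frac16V$ and
$V^2/\varSigma\succeq\frac3{16}V/\varSigma$. The first inequality shows that $YR$
and $J$ are PD. The other two show that so are
\begin{align*}
R^2+2YJ&=\beta^2\big(\theta^2+3V^2-2(\theta+\theta')V\big),\\
(R+YL)J&=\beta^3\big(2V^2-(\theta+2\theta')V+\theta\theta'\big)/\varSigma .
\end{align*}
Hence all $\kappa_j$ are PD, which proves (c).
\end{proof}

\subsection{Two examples}
The first example shows that for integer $\alpha$ the function $b$ in
Theorem~\ref{mainA} need not be constant. So the condition at the point $1$
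cannot be dispensed with.

\begin{exa}
Let $\alpha\Ge0$ be an integer, $\lambda>1$ and $\omega=2\pi/\log\lambda$. For
small $\varepsilon>0$, put $b_0(\sigma)=\varepsilon\sigma^{\I\omega}$ on the right
half-plane. Then $b_0(\lambda\sigma)=b_0(\sigma)$ and
$\|b_0\|_\infty=O(\varepsilon)$. For $u\in\varPi$, the map
$\sigma\mapsto u-b_0(\sigma)$ is a strict contraction of
$\{\RE\sigma\Ge\frac14\}$ into itself. Its fixed point $\sigma(u)$ depends
holomorphically on $u$. Define the self-map
\[
\varPhi(u)=u+(\lambda-1)\sigma(u)
\]
of $\varPi$. Uniqueness of the fixed point gives
$\sigma\circ\varPhi=\lambda\sigma$, and so $u_n=\lambda^n\sigma(u)+b(u)$ with
$b=b_0\circ\sigma$. Since $\varPhi(u)-\lambda u=(1-\lambda)b(u)$ is bounded and
nonconstant, $\varPhi$ is not linear fractional. We show that $T$ is CPD if
$\varepsilon$ is small enough.

The kernel $L$ is PD because $\frac12-b_0$ has positive real part. As
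$L(u,u)<1$, we have $|L|<1$, and \eqref{division} applies. Expand it by the
multinomial theorem. Every term other than $R^\gamma$, which does not depend on
$n$, contains a factor $YR^c$ or $JR^c$ with $0\Le c<\gamma$, and its remaining
factors are PD. By Lemma~\ref{expansion}(i), it suffices to prove that
$R^c/\varSigma$ and $JR^c$ are PD for these $c$.

Each of these Hermitian kernels equals $V^N/\varSigma$, with $N=c$ or $N=c+1$,
plus a fixed number of terms of the form
\begin{equation}\label{pert}
h(\sigma)\overline{h'(\tau)}\,
\frac{\sigma^i\bar\tau^{i'}}{\varSigma^{i+i'+1}},\qquad 0\Le i,i'\Le N.
\end{equation}
Here $h,h'$ are bounded holomorphic functions on the right half-plane, and
$\|h\|_\infty\|h'\|_\infty=O(\varepsilon)$. Let
$e_i(\sigma)\in L^2(0,\infty)$ be the function $x\mapsto(\sigma x)^i\E^{-\sigma x}$.
Then
$\is{e_i(\sigma)}{e_{i'}(\tau)}=(i+i')!\,\sigma^i\bar\tau^{i'}\varSigma^{-i-i'-1}$.
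The kernel $(\|h\|_\infty^2-h(\sigma)\overline{h(\tau)})/\varSigma$ is PD by
Pick's theorem. Together with \eqref{hardy}, this gives
\[
\Big\|\sum_\nu a_\nu h(\sigma_\nu)e_i(\sigma_\nu)\Big\|
\Le\|h\|_\infty\Big\|\sum_\nu a_\nu e_i(\sigma_\nu)\Big\|
\Le C\|h\|_\infty\Big\|\sum_\nu a_\nu e_N(\sigma_\nu)\Big\|
\]
for all finite sums and all $i\Le N$. By the Cauchy--Schwarz inequality, the
quadratic form of \eqref{pert} is bounded in modulus by $O(\varepsilon)$ times
that of $V^N/\varSigma$. This proves the claim. By Theorem~\ref{mainB}, $T$ is
not subnormal. \hfill$\diamondsuit$
\end{exa}

The second example shows that Theorem~\ref{mainB} does not extend to several
variables, even for symbols that are holomorphic across the boundary.

\begin{exa}
Let $d\Ge2$, and consider the space on the unit ball of $\cbb^d$ with kernel
$\mathcal K(z,w)=(1-\is zw)^{-\gamma}$. Here $\gamma$ may be any positive number,
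so all standard weighted Bergman spaces of the ball are included. Write
$z=(z_1,z')$ with $z'\in\cbb^{d-1}$. For $s=1/\lambda\in(0,1)$, let
\[
\varphi(z)=\Big(sz_1+1-s,\ \sqrt s\,\frac{1+s-sz_1}{2-z_1}\,z'\Big).
\]
A linear fractional map with this first component would be affine. Hence
$\varphi$ is not linear fractional.

Put $u=1/(1-z_1)$, $v=1/(1-w_1)$ and $F(u)=1+1/u=2-z_1$. The $n$th iterate
$\varphi_n$ replaces $u$ by $\lambda^nu$ and $z'$ by
$z_n'=s^{n/2}F(\lambda^nu)z'/F(u)$. The kernel
\[
\varTheta_n(z,w)=\frac{\lambda^{2n}u\bar v}{\lambda^n(u+\bar v)-1}\,
\is{z_n'}{w_n'}
=s^n\Big(1+\frac{\lambda^{2n}u\bar v+2}{\lambda^n(u+\bar v)-1}\Big)
\Big\langle\frac{z'}{F(u)},\frac{w'}{F(v)}\Big\rangle
\]
is a series in the powers $s^{jn}$, $j\Ge0$, with PD coefficients. A point $z$
with $|z_1|<1$ lies in the ball if and only if $\varTheta_0(z,z)<1$. Since
$\varTheta_1(z,z)\Le\varTheta_0(z,z)$, the map $\varphi$ sends the ball into
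itself. Moreover,
\[
\mathcal K(\varphi_n(z),\varphi_n(w))
=K(\lambda^nu,\lambda^nv)\,\big(1-\varTheta_n(z,w)\big)^{-\gamma}.
\]
By \eqref{affexp}, this is a series in the powers $\lambda^{(\gamma-j)n}$,
$j\Ge0$, with PD coefficients. In particular,
$\lambda^\gamma\mathcal K(z,w)\succeq\mathcal K(\varphi(z),\varphi(w))$, so
$C_\varphi$ is bounded. The proof of Lemma~\ref{expansion}(i) now shows that
$C_\varphi^*$ is subnormal. \hfill$\diamondsuit$
\end{exa}

\end{document}
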